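# A short proof of the Funar–Lochak theorem on Burnside-type quotients of surface groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funar and Lochak proved that the quotient of a surface group by the $p$-th powers of its simple loops has a profinite completion that is not virtually prosolvable, for large primes $p\equiv3\pmod 4$. They extended this to loops with boundedly many self-intersections. We give a short proof based on the Kauffman bracket and two $2\times2$ matrices over a prime field. It needs no TQFT, no density theorem and no strong approximation, and it allows any integer $n\ge7$ in place of $p$.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$, and let $\pi=\pi_1(S)$. Let $\mathcal C_k\subset\pi$ be the set of elements freely homotopic to a curve with at most $k$ self-intersections. The elements of $\mathcal C_0$ are called *simple*. For $M\subset\pi$, let $B(\pi,n,M)$ be the quotient of $\pi$ by the normal subgroup generated by all $\varphi(x)^n$ with $x\in M$ and $\varphi\in\mathrm{Aut}^+(\pi)$. A *section* of a group is a quotient of a subgroup.

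**Theorem.** *For all $g\ge2$ and $k\ge0$ there is an integer $d=d(g,k)\ge1$, with $d(g,0)=1$, such that the following hold for every $n\ge7$ and every $M\subset\mathcal C_k$.*

*(a) For every prime $\ell\equiv1\pmod{4n}$, the group $\mathrm{PSL}_2(\mathbb F_\ell)$ is a section of a finite quotient of $B(\pi,dn,M)$.*

*(b) The profinite completion of $B(\pi,dn,M)$ is not virtually prosolvable.*

### Previous results

For $n=p$ a sufficiently large prime congruent to $3$ modulo $4$, part (b) is the main theorem of Funar and Lochak [FL, Theorem 1.1]. It answered a question of Zelmanov. They also indicate how to treat large primes congruent to $1$ modulo $4$.

Their proof starts from the $\mathrm{SO}(3)$ topological quantum field theory (TQFT) of [BHMV]. It extends the Larsen–Wang density theorem to a punctured surface, using Verlinde formula estimates and a theorem of Siegel or Faltings. It then applies strong approximation.

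Two other routes to the case of simple loops are available.

- Detcherry, Godfard and Santharoubane [DGS] recently proved density, and surjectivity modulo unramified primes, for the $\mathrm{SO}(3)$ representations with $g\ge3$ and $p\ge5$ prime. They use the TQFT together with classification results for representations of simple groups.
- Koberda and Santharoubane [KS] introduced the quantum representations of $\pi$ and showed that their images contain nonabelian free groups for large odd $p$. Combined with the theorems of Mal'cev and Zassenhaus on linear groups, this gives (b) for $k=0$ and those exponents. It is the shortest route I know from the literature. It still rests on the TQFT, including its mapping class group action, its bases and its gluing formula.

Infinite linear quotients have also been obtained without TQFT, from the homology of finite covers ([MP], [Kl]; see [CSW, §3]). Those quotients are virtually abelian and need special exponents, so they do not give (b).

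### What is new

The main contribution is the proof. It never constructs an action of the mapping class group, and it never determines a basis of the representation space or the image of $\pi$.

The key step is Lemma 3. Simple loops have order dividing $n$ because of a single skein relation and the Chebyshev recursion. Previously this was deduced from the action of Dehn twists in the TQFT. After that, one explicit two-dimensional subquotient is enough. The same argument gives the explicit statement (a), for every $n\ge7$ and every $g\ge2$.

Several ideas are borrowed. The space $V$ below is the usual quotient of a skein module by the pairing in $S^3$ (see [FL, §2.1]). Pushing a doubled strand, and the configuration used in §4, come from [KS]. The relation between a spiralling strand and Chebyshev polynomials appears in Lê's treatment [Le] of work of Bonahon and Wong. The passage to a finite cover follows [FL, §4.2], with residual finiteness in place of Scott's theorem.

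**A note on indexing.** Funar and Lochak write $\mathcal S_m$ for the families of curves and state that $d=1$ when $m=1$. Their case $m=1$ is the case of simple curves: in §4.2 they settle it by quoting their Proposition 4.2, which concerns simple curves only. This is our case $k=0$. Read literally, their definition of $\mathcal S_1$ would also admit figure-eight curves. Neither their proof nor ours gives $d=1$ for those. Remark 2 below gives $d=5$ for large $p$.

### Results used without proof

Besides elementary topology, we use the following classical facts.

1. The Kauffman bracket is an invariant of framed links in $S^3$ [Li, Chapter 3].
2. Surface groups are residually finite [He], and their automorphisms are induced by homeomorphisms [FM, Theorem 8.1].
3. There are infinitely many primes congruent to $1$ modulo $4n$.
4. **Dickson's theorem** [Se, §§2.4–2.6]. Let $\ell\ge5$ be prime and $G\le\mathrm{GL}_2(\mathbb F_\ell)$. Then $G$ contains $\mathrm{SL}_2(\mathbb F_\ell)$, or $G$ preserves a set of one or two lines in $\overline{\mathbb F}_\ell^{\,2}$, or the image of $G$ in $\mathrm{PGL}_2(\mathbb F_\ell)$ is $A_4$, $S_4$ or $A_5$.

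## 2. Skein notation

Fix $n\ge7$ and a prime $\ell\equiv1\pmod{4n}$. All linear algebra is over $\mathbb F=\mathbb F_\ell$. Choose $A\in\mathbb F^\times$ of order $4n$, and put
$$s=A^{-2},\qquad q=s^2,\qquad \delta=-s-s^{-1}.$$
Then $q$ has order $n$. Define the Chebyshev polynomials by $\Delta_0=1$, $\Delta_1=z$ and $\Delta_{j+1}=z\Delta_j-\Delta_{j-1}$. Put
$$\delta_j=\Delta_j(\delta)=(-1)^j\,\frac{s^{j+1}-s^{-j-1}}{s-s^{-1}}.$$
Thus $\delta_0,\dots,\delta_{n-2}$ are nonzero, and $\delta_{n-1}=0$.

Tangles are unoriented, may have closed components, and are framed by a normal vector field. In a diagram the framing points at the reader. The *Kauffman relations* replace a crossing by $A$ times one smoothing plus $A^{-1}$ times the other, and replace a trivial circle by $\delta$. They reduce a tangle in a ball to a combination of crossingless diagrams without circles. They reduce a link $L\subset S^3$ to its bracket $\langle L\rangle\in\mathbb F$, where $\langle\emptyset\rangle=1$.

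The crossingless diagrams without circles that have $j$ top and $j$ bottom endpoints form a basis of the Temperley–Lieb algebra $TL_j$. Let $e_i$ be the diagram with a cup and a cap at positions $i,i+1$. The $i$-th braid generator equals $\sigma_i=A+A^{-1}e_i$.

The next lemma is standard [Li, Chapter 13]. We include the proof because we work over a finite field.

**Lemma 1 (Jones–Wenzl).** *For $1\le j\le n-1$ there is $f_j\in TL_j$ such that:*

*(i) $f_j-1$ is a combination of non-identity diagrams;*

*(ii) capping two adjacent top endpoints, or two adjacent bottom endpoints, of $f_j$ gives $0$;*

*(iii) the closure of $f_j$ in an annulus is $\Delta_j(z)$, where $z^i$ denotes $i$ parallel copies of the core.*

*Proof.* Let $f_0$ be the empty diagram, let $f_1=1$, and put
$$f_{j+1}=f_j-\frac{\delta_{j-1}}{\delta_j}\,f_je_jf_j,$$
adding vertical strands on the right as needed. We prove (i)–(iii) by induction, together with

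(iv) closing the last strand of $f_j$ gives $(\delta_j/\delta_{j-1})f_{j-1}$.

All four hold for $j=1$. Assume them for $f_j$. Then (i) is clear for $f_{j+1}$. By (i) and (ii), $f_j^2=f_{j-1}f_j=f_jf_{j-1}=f_j$. By (iv), $e_jf_je_j=(\delta_j/\delta_{j-1})e_jf_{j-1}$. Hence $e_jf_{j+1}=f_{j+1}e_j=0$, and the same holds for $e_i$ with $i<j$ by induction. This gives (ii).

Closing the last strand of $f_{j+1}$ gives $(\delta-\delta_{j-1}/\delta_j)f_j=(\delta_{j+1}/\delta_j)f_j$, which is (iv). Finally, $f_je_jf_j$ has the same annular closure as $f_je_j$. By (iv) this closure is $(\delta_j/\delta_{j-1})\Delta_{j-1}(z)$. So the closure of $f_{j+1}$ is $z\Delta_j-\Delta_{j-1}$. ∎

## 3. A finite quotient of $B(\pi,n,\mathcal C_0)$

Take a solid box in $S^3$. Mark four points $y_1,x_1,x_2,y_2$ in a row on its top face, with $x_1$ and $x_2$ close together. Mark two points $y_1',y_2'$ on its bottom face. Attach thin handles from $y_1$ to $y_1'$ and from $y_2$ to $y_2'$, lying in the plane of the page:

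```
     .------.               .------.
     |      |               |      |
     |   +--y1---x1--x2----y2--+   |
     |   |         box         |   |
     |   +-----y1'-----y2'-----+   |
     |          |       |          |
     '----------'       '----------'
```

Attach $g-2$ further handles to the back face. The result is a handlebody $H$, and we identify $\partial H$ with $S$. Let $H'$ be the closure of $S^3\setminus H$.

The base point of $S$ is the midpoint of the segment $x_1x_2$. Let $v$ be the unit vector pointing along this segment. Tangles ending at $x_1,x_2$ have framing $v$ there. In diagrams drawn on the page, the framing makes a fixed quarter turn next to $x_1$ and $x_2$ in order to match $v$. These quarter turns slide through braids and cancel under gluing, so they affect no formula.

**The space $V$.** Let $T$ be a tangle in $H$ with endpoints $x_1,x_2$. It defines a function
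$$[T]\colon T'\longmapsto\langle T\cup T'\rangle$$
on the set of tangles $T'$ in $H'$ with the same endpoints. Let $V$ be the $\mathbb F$-span of the functions $[T]$.

Let $X$ be a tangle in $S\times[0,1]$ with endpoints $\{x_1,x_2\}\times\{0,1\}$. Inserting $S\times[0,1]$ between $H$ and $H'$, we let $X$ act on $V$ by $X[T]=[T\cup X]$. This is a well-defined linear map, because $[T\cup X](T')=[T](X\cup T')$. Stacking tangles composes these maps, and the Kauffman relations may be applied to both $T$ and $X$.

**Lemma 2.** *(a) If $f_{n-1}$ is inserted in a tangle $T$ or $X$ inside some ball, the resulting vector or operator is zero.*

*(b) $V$ is finite-dimensional.*

*Proof.* (a) Consider a link in $S^3$ with $f_{n-1}$ inserted in a ball. The complement of this ball is also a ball. So the bracket is a combination of brackets of planar closures of $f_{n-1}D$, with $D$ a crossingless diagram. If $D\ne1$, then $f_{n-1}D=0$ by Lemma 1(ii). If $D=1$, the bracket is $\Delta_{n-1}(\delta)=0$ by Lemma 1(iii).

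(b) Choose a meridian disc in each of the $g$ handles. Suppose that $T$ crosses one of these discs at least $n-1$ times. Gather $n-1$ of those strands into an identity diagram in a small ball. By (a) and Lemma 1(i), we may replace this diagram by a combination of non-identity diagrams. Each of them has fewer through-strands, so it can be drawn to cross the disc fewer times.

Hence $V$ is spanned by tangles that cross each disc at most $n-2$ times. We may take these crossings at standard points with standard framings. Cutting along the discs leaves a tangle in a ball with at most $2g(n-2)+2$ endpoints. Such tangles are spanned by finitely many crossingless diagrams. ∎

**The action.** Let $\widetilde\pi$ be the fundamental group of the unit tangent bundle of $S$, based at $v$. It maps onto $\pi$, and the kernel $Z$ is central, being generated by the fibre. A loop of unit vectors carries the short segment $x_1x_2$ around $S$. The ends of the segment trace a two-strand braid in $S\times[0,1]$, framed by the direction of the segment. With the matching convention for composing loops, this defines a homomorphism
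$$\rho\colon\widetilde\pi\to\mathrm{GL}(V).$$
By Lemma 2(b), the group
$$Q=\rho(\widetilde\pi)/\rho(Z)$$
is a finite quotient of $\pi$.

**Lemma 3.** *The $n$-th power of every simple element of $\pi$ is trivial in $Q$. Hence $Q$ is a quotient of $B(\pi,n,\mathcal C_0)$.*

*Proof.* Up to conjugacy, a simple element is represented by a smooth simple loop $\gamma$ through the base point, with normal vector $v$ there. Its normal field defines a lift $\widetilde\gamma\in\widetilde\pi$.

The points $x_1$ and $x_2$ lie on circles parallel to $\gamma$, one on each side. Let $P_i$ be the operator of the braid in which $x_i$ travels once around its circle, in the direction of $\gamma$, while the other point stays fixed. We frame everything by the normal field. Since the two circles are disjoint,
$$\rho(\widetilde\gamma)=P_1P_2=P_2P_1.$$

Let $z$ be the operator of the tangle consisting of the two vertical strands and the circle $\gamma\times\{\frac12\}$. By Lemma 1(iii), $\Delta_{n-1}(z)$ is obtained by placing the closure of $f_{n-1}$ in the annulus $\gamma\times[0,1]$. So Lemma 2(a) gives
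$$\Delta_{n-1}(z)=0. \tag{1}$$

Now draw diagrams on this annulus. The circle passes in front of one vertical strand and behind the other. Smoothing its crossing with the $i$-th strand turns that strand into a spiral, which winds once in one direction or the other according to the smoothing. The crossings with the two strands are of opposite types. Hence, for some $\epsilon=\pm1$,
$$z=A^{\epsilon}P_1+A^{-\epsilon}P_1^{-1}=A^{-\epsilon}P_2+A^{\epsilon}P_2^{-1}.$$

So both $U=A^\epsilon P_1$ and $U=A^\epsilon P_2^{-1}$ satisfy $U^2=zU-1$. By induction, $U^j=\Delta_{j-1}(z)U-\Delta_{j-2}(z)$ for $j\ge2$. Taking $j=n$ and using (1), we get
$$(A^\epsilon P_1)^n=-\Delta_{n-2}(z)=(A^\epsilon P_2^{-1})^n.$$
Therefore $\rho(\widetilde\gamma)^n=P_1^nP_2^n=1$. ∎

## 4. Two matrices

Number the top points $y_1,x_1,x_2,y_2$ of the box as $1,2,3,4$. For $i=1,2,3$, define a skein element $u_i$ in the box as follows. Join the top points $i$ and $i+1$ by a cup. Join the other two top points to the two bottom points through $f_2$. By Lemma 1(ii),
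$$e_iu_j=\begin{cases}\delta u_i& \text{if } j=i,\\ u_i&\text{if } |i-j|=1,\\ 0&\text{if } |i-j|=2.\end{cases}\tag{2}$$
So four-strand braids act on the span $W$ of the $u_i$. Adding the cores of the left and right handles gives a linear map $\iota\colon W\to V$.

Suppose a four-strand braid $\beta$ can be drawn with strands $1$ and $4$ vertical. Its other two strands then describe a motion of $x_1,x_2$ in the top face that avoids the feet of the handles. They therefore form a tangle $X_\beta$ in $S\times[0,1]$. Absorbing this layer into the box shows that
$$X_\beta\,\iota(w)=\iota(\beta w)\qquad(w\in W).\tag{3}$$
This applies in particular to $\beta=\sigma_1^2,\ \sigma_2^2,\ \sigma_3^2$.

**Lemma 4.** *The vectors $\iota(u_1),\iota(u_2),\iota(u_3)$ are linearly independent.*

*Proof.* Evaluate them on the short cap in $H'$ joining $x_1$ to $x_2$. For $u_1$ and $u_3$ we obtain the planar closure of $f_2$, with value $\delta_2\neq0$. For $u_2$ there is one extra circle, and the value is $\delta\delta_2\neq0$. So each $\iota(u_i)$ is nonzero.

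Suppose that $\iota(w)=0$, where $w=c_1u_1+c_2u_2+c_3u_3$. By (3), $\iota(\sigma_i^2w)=0$ for each $i$. Since $\sigma_i^2=A^2+(1-q)e_i$ and $q\ne1$, it follows that $\iota(e_iw)=0$. By (2), this says that
$$\delta c_1+c_2=c_1+\delta c_2+c_3=c_2+\delta c_3=0.$$
The determinant of this system is $\delta^3-2\delta=\delta_3\ne0$. Hence all $c_i$ vanish. ∎

**Lemma 5.** *$\mathrm{PSL}_2(\mathbb F)$ is a section of $Q$.*

*Proof.* By Lemma 4 we may regard $W$ as a subspace of $V$ with basis $u_1,u_2,u_3$. Move the segment $x_1x_2$ in the top face, keeping it parallel to itself, once around $y_1$. Do the same around $y_2$. With suitable orientations, these two elements of $\widetilde\pi$ trace the braids $\sigma_1\sigma_2^2\sigma_1$ and $\sigma_3\sigma_2^2\sigma_3$. By (3) they preserve $W$ and act on it as these braids do.

Put $\tau_i=A^{-1}\sigma_i=1+se_i$. By (2),
$$\tau_1=\begin{pmatrix}-q&s&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
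\tau_2=\begin{pmatrix}1&0&0\\s&-q&s\\0&0&1\end{pmatrix},$$
and so
$$\tau_1\tau_2^2\tau_1=\begin{pmatrix}q^3&0&q(1-q)\\-qs(1-q)&q&s(1-q)\\0&0&1\end{pmatrix}.$$
The matrix of $\tau_3\tau_2^2\tau_3$ is obtained by exchanging $u_1$ and $u_3$. Both matrices preserve the line $\mathbb Fu_2$. On $W/\mathbb Fu_2$ our two elements therefore act as $A^4a$ and $A^4b$, where
$$a=\begin{pmatrix}q^3&q(1-q)\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\q(1-q)&q^3\end{pmatrix}.$$
We apply Dickson's theorem to $G=\langle A^4a,A^4b\rangle$.

Suppose that $G$ preserves a set of one or two lines. Then $a^2$ and $b^2$ have a common eigenline. Since $q^6\ne1$, so do $a$ and $b$. Put $r=1+q+q^2$, which is nonzero. The eigenlines of $a$ are spanned by $(1,0)$ and $(q,r)$. Those of $b$ are spanned by $(0,1)$ and $(r,q)$. These four lines are distinct, because $r^2-q^2=(1+q^2)(1+q)^2\ne0$. This is a contradiction.

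Suppose that the projective image of $G$ is $A_4$, $S_4$ or $A_5$. Then all its elements have order at most $5$. The matrix $ab$ has trace $q^2+q^4$ and determinant $q^6$, so its eigenvalues are $q^2$ and $q^4$. Hence $a$ and $ab$ have projective orders $n/\gcd(n,3)$ and $n/\gcd(n,2)$. For $n\ge7$, the first is at most $5$ only if $n\in\{9,12,15\}$, and the second only if $n\in\{8,10\}$. This is again a contradiction.

So $G$ contains $\mathrm{SL}_2(\mathbb F)$. Therefore some subgroup $E\le\rho(\widetilde\pi)$ maps onto $\mathrm{PSL}_2(\mathbb F)$. The central subgroup $E\cap\rho(Z)$ lies in the kernel. So the image of $E$ in $Q$ also maps onto $\mathrm{PSL}_2(\mathbb F)$. ∎

## 5. Proof of the theorem

**Part (a).** The group $B(\pi,dn,M)$ maps onto $B(\pi,dn,\mathcal C_k)$, so we may assume $M=\mathcal C_k$. For $k=0$, Lemmas 3 and 5 give the result with $d=1$.

Let $k\ge1$. The set $\mathcal C_k$ is a finite union of $\mathrm{Aut}(\pi)$-orbits. Indeed, a generic curve with at most $k$ double points has only finitely many possible regular neighbourhoods, and there are only finitely many ways to complete such a neighbourhood to a closed surface of genus $g$. Choose representatives of the nontrivial orbits, and write $S=\mathbb H^2/\pi$.

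Let $x$ be one of these representatives, with axis $L$. The stabilizer of $L$ in $\pi$ is a cyclic group $\langle c\rangle$, and it equals the centralizer of $c$. The elements $h\in\pi$ for which $hL$ crosses $L$ form finitely many double cosets $\langle c\rangle h_i\langle c\rangle$. To see this, let $J\subset L$ be a compact fundamental segment. Each such double coset contains an $h$ with $hJ\cap J\neq\emptyset$, and there are only finitely many of these. No $h_i$ commutes with $c$.

By residual finiteness, there is a finite-index normal subgroup $K$ of $\pi$ that contains none of the finitely many commutators $[c,h_i]$ arising from all the representatives. Since $\pi$ is finitely generated, we may take $K$ characteristic. Let $d$ be the exponent of $\pi/K$. It does not depend on $n$ or $\ell$.

The subgroup $K$ meets none of the double cosets, since otherwise some $h_i$ would be a power of $c$ modulo $K$. So $L$ projects to a simple closed geodesic in the surface $\mathbb H^2/K$. Thus $x^d\in K\cap\langle c\rangle$ is a power of a simple element of the surface group $K$.

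Let $N$ be the subgroup generated by the $n$-th powers of the simple elements of $K$. It is characteristic in $K$, and hence in $\pi$. It contains $x^{dn}$ for each representative $x$, and hence for every $x\in\mathcal C_k$. So $\pi/N$ is a quotient of $B(\pi,dn,\mathcal C_k)$.

Now apply the case $k=0$ to $\mathbb H^2/K$. It gives a finite-index normal subgroup $N_1$ of $K$, containing $N$, such that $\mathrm{PSL}_2(\mathbb F_\ell)$ is a section of $K/N_1$. Let $N_2$ be the intersection of the $\pi$-conjugates of $N_1$. It has finite index and contains $N$. So $\pi/N_2$ is a finite quotient of $B(\pi,dn,\mathcal C_k)$, and $K/N_1$ is a section of it. This proves (a).

**Part (b).** Suppose that the profinite completion has an open normal prosolvable subgroup of index $I$. Then every section of every finite quotient of $B(\pi,dn,M)$ has a solvable normal subgroup of index at most $I$. The groups $\mathrm{PSL}_2(\mathbb F_\ell)$ are nonabelian and simple. So (a) gives $|\mathrm{PSL}_2(\mathbb F_\ell)|\le I$ for infinitely many primes $\ell$, which is impossible. ∎

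## 6. Two complements

Neither remark is needed above.

**Remark 1.** *The theorem also holds for $n=5$.* Only the exclusion of $A_4$, $S_4$ and $A_5$ changes. The matrix $ab^{-1}$ has determinant $1$ and trace $t=2+q^3+q^{-3}-q-q^{-1}$. For $n=5$ this gives $(t-2)^2=5$. Projective order at most $5$ would force $t\in\{0,\pm1,\pm2\}$, or $t^2=2$, or $t^2\pm t-1=0$. Together with $(t-2)^2=5$, this forces $\ell\in\{2,3,5,11,31\}$. None of these primes is congruent to $1$ modulo $20$.

**Remark 2.** *For fixed $g,k$ and all sufficiently large primes $p$, the profinite completion of $B(\pi,5p,\mathcal C_k)$ is not virtually prosolvable.* The group $\pi$ is residually free [Ba], hence residually torsion-free nilpotent. Finitely generated torsion-free nilpotent groups embed in integral unitriangular groups [Sg, Chapter 5]. So the finitely many commutators $[c,h_i]$ all survive under one homomorphism $\pi\to\mathrm{UT}_j(\mathbb Z)$.

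For large $p$ they also survive in $\mathrm{UT}_j(\mathbb F_p)$, which then has exponent $p$. In §5, take $K$ to be the intersection of the kernels of all homomorphisms $\pi\to\mathrm{UT}_j(\mathbb F_p)$. Then $\pi/K$ has exponent $p$, and Remark 1 lets us take $n=5$.
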